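# Streamlines and particle drift beneath rotational water waves of arbitrary amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrnström and Villari described the streamlines and particle paths of linear water waves with constant vorticity. We treat exact waves of any amplitude. A symmetric monotone wave that does not overhang has one of three phase portraits, with at most one vortex per period. With $N$ overhanging arcs between crest and trough, there are at most $N+1$ vortices. For arbitrary vorticity distributions we prove an identity showing that non-positive vorticity makes the drift increase strictly with height. For constant vorticity of the opposite sign, a stagnation-free wave of inclination at most $52.5^\circ$ has closed particle paths on at most two streamlines, and two can occur.

## 1. Setting and previous results

Let $\Omega$ be the region between the bed $B=\{y=0\}$ and a smooth embedded curve $S\subset\{y>0\}$ of horizontal period $L=2\ell$. In the frame of the wave, the velocity is $\mathbf u=(u,v)=(\psi_y,-\psi_x)$ and the speed is $q=|\mathbf u|$. The $L$-periodic function $\psi\in C^\infty(\overline\Omega)$ solves
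$$
\Delta\psi=\gamma(\psi)\ \text{in }\Omega,\qquad \psi=0\ \text{on }B,\qquad \psi=m,\quad q^2+2gy=Q\ \text{on }S, \tag{1}
$$
where $\gamma$ is smooth and $g>0$. A **wave** is a solution with $\psi_x\not\equiv0$ and $q>0$ on $S$. Reversing the flow if necessary, we assume that $\nabla\psi$ points outward on $S$.

As in [1], the wave speed is fixed by Stokes' condition at the bed,
$$c=-\frac1L\int_0^L u(x,0)\,dx .$$
A trajectory $(x(t),y(t))$ of $\mathbf u$ gives the particle path $(x(t)+ct,y(t))$. Its **drift** is $d=c+\lim_{t\to\infty}x(t)/t$, and the drift is *forward* if $d/c>0$. Both $d/c$ and $c\gamma$ are unchanged by reversing the flow. "Negative vorticity" in [1] means $c\gamma>0$.

A streamline is **running** if its particles are translated by $(\pm L,0)$ in some time $T>0$. A **centre** is a strict local extremum of $\psi$ in $\Omega$.

**Known results on streamlines.** Ehrnström and Villari [1] found the cat's-eye portrait for linear waves. Wahlén [2] obtained it for exact waves of small amplitude; see also [3] and [4, §5]. For affine $\gamma$, small waves can have arbitrarily many rows of vortices [5].

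Constantin, Strauss and Vărvărucă [4] constructed global branches of symmetric monotone waves with constant vorticity. Overhanging waves are now known to exist [6, 7, 8]. For nonlinear waves, Ribeiro, Milewski and Nachbin [9] found numerically zero, one, two or three stagnation points per period. I know of no proof of such a count at arbitrary amplitude. In a related two-layer problem, Fan, Mao and Wang [10, §6] prove uniqueness of the saddle in the upper layer, but leave uniqueness of the centre unproved in general.

**Known results on drift.** Constantin [11] proved forward drift for irrotational waves. Ehrnström [12] extended this to $c\gamma\ge0$, for symmetric monotone waves with $u\ne0$ everywhere. He proved that the drift increases with height in two cases: irrotational waves of slope at most $1/\sqrt3$, and waves with $c\gamma>0$ of sufficiently small amplitude. For later irrotational results see [13]. Closed paths were found in [1] for linear waves with $c\gamma<0$ and large vorticity, with no bound on the number of streamlines carrying them.

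## 2. New results

Parametrize $S$ by arclength as $(X(s),Y(s))$, in the direction of the flow, with one period having length $2s_*$. The wave is **monotone** if $\psi$ is even in $x$, $X$ is odd, $Y$ is even, and $Y'<0$ on $(0,s_*)$. Overhang is allowed.

For a monotone wave we use the following notation.

- $Y_c=Y(0)$ and $Y_t=Y(s_*)$ are the heights of the crest and trough.
- The *crest line* is $\{0\}\times(0,Y_c)$, and the *trough line* is $\{\ell\}\times(0,Y_t)$.
- $N$ is the number of components of $\{s\in[0,s_*]:X'(s)<0\}$.
- $u_0=u(0,0)$ and $u_1=u(\ell,0)$.

Our first theorem assumes
$$
\gamma'(\psi)>-\frac{\pi^2}{4Y_c^2}\quad\text{in }\overline\Omega. \tag{H}
$$
This holds for every constant or nondecreasing $\gamma$. By [5], some restriction on $\gamma$ is necessary.

**Theorem 1 (classification).** *Let a monotone wave satisfy (H) and $N=0$. Then $u_0<u_1$, and modulo the period its phase portrait is as follows.*

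* **I.** *If $u_0\ge0$, there is no stagnation point, except $(0,0)$ when $u_0=0$. All streamlines in $\Omega$ are running.*
* **II.** *If $u_0<0\le u_1$, the stagnation points are one nondegenerate centre on the crest line and the bed points $(\pm x_0,0)$, where $0<x_0\le\ell$. One separatrix joins these bed points over the centre.*
* **III.** *If $u_1<0$, the stagnation points are one nondegenerate centre on the crest line and one nondegenerate saddle on the trough line. Consecutive saddles are joined by two separatrices, forming a cat's eye.*

*In II and III, the enclosed region is filled with closed streamlines around the centre, and all remaining streamlines in $\Omega$ are running. These two cases require $\gamma(0)>0$.*

In particular, the count observed in [9] holds at every amplitude for monotone waves without overhang.

The *multiplicity* of a stagnation point on the crest or trough line is the order of the zero of $u$ along that line.

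**Theorem 2 (overhanging waves).** *Consider a monotone wave with constant $\gamma$ and $N\ge1$.*

(a) *Necessarily $\gamma>0$.*

(b) *All stagnation points in $\Omega$ lie on the crest and trough lines. The trough line carries exactly one, a nondegenerate saddle, if $u_1<0$, and none otherwise. Those on the crest line have total multiplicity at most $2N+1$, and at most $2N$ if $u_0\ge0$. There are at most $N+1$ centres per period.*

(c) *Let $\varkappa=-Y''(0)$ be the crest curvature. If $2q\varkappa\le\gamma$ at the crest, the classification I–III holds whatever the value of $N$.*

Part (a) was known along the downstream global branch [14]. The threshold in (c) is the value for a disc of fluid in rigid rotation.

The next two theorems assume neither symmetry, monotonicity nor (H). Write
$$\mathbf u=q(\cos\theta,\sin\theta),\qquad \Phi'=\gamma,\qquad p=\Phi(\psi)-\tfrac12q^2 .$$
Thus $p$ is the dynamic pressure. All integrals are over one period.

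**Theorem 3 (drift).** *Consider any wave with $c\neq0$.*

(a) *If $c\gamma(\psi)\ge0$ throughout, every particle drifts forward.*

(b) *Let $R$ be the closed region between the bed and a running streamline, and suppose that $R$ contains no stagnation point. Orient the flow so that $u>0$ on the bed. Then $R$ is foliated by running streamlines $\Gamma_k=R\cap\{\psi=k\}$, and for every vorticity function*
$$
T'(k)=-\gamma(k)\int_{\Gamma_k}\frac{ds}{q^3}+\iint_{R\cap\{\psi<k\}}\frac{q^2|\nabla\theta|^2}{(\Phi(k)-p)^2}\,dx\,dy. \tag{2}
$$
*The last term is positive for $k>0$. Hence, if $c\gamma\ge0$ in $R$, then $d/c$ increases strictly from the bed to the top of $R$.*

Part (b) removes the slope, amplitude and symmetry restrictions from the monotonicity theorem of [12]. It also covers the whole layer beneath the cat's eye in portrait III. Part (a) extends the circulation argument of [12] to waves with stagnation and overhang.

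**Theorem 4 (closed particle paths).** *Consider a wave without stagnation points, with $\gamma'\le0$, whose surface is a graph of inclination at most $7\pi/24=52.5^\circ$. Then $T''>0$ on $[0,m]$. At most two streamlines carry closed particle paths, and exactly one does if the surface particles drift backward. Each of the numbers $0,1,2$ occurs for constant vorticity with $c\gamma<0$.*

I do not know whether the bound $N+1$ is attained for $N\ge1$, or whether the slope hypothesis in Theorem 4 can be removed.

## 3. Preliminaries

Where $q>0$, let the subscripts $s$ and $n$ denote derivatives along $\tau=(\cos\theta,\sin\theta)$ and $\nu=(-\sin\theta,\cos\theta)=\nabla\psi/q$. We have $\operatorname{div}\tau=\theta_n$ and $\operatorname{div}\nu=-\theta_s$. The equations $\operatorname{div}(q\tau)=0$ and $\operatorname{div}(q\nu)=\gamma$ therefore give
$$
q_s=-q\theta_n,\qquad q_n=\gamma+q\theta_s,\qquad p_s=q^2\theta_n,\qquad p_n=-q^2\theta_s. \tag{3}
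$$
So $\nabla p$ is $q^2\nabla\theta$ rotated through a right angle, and
$$
\operatorname{div}(q^2\nabla\theta)=0,\qquad \operatorname{div}(q^{-2}\nabla p)=0. \tag{4}
$$
The equation for $\theta$ and the density $q^2|\nabla\theta|^2$ are familiar from rigidity theorems for steady Euler flows [15, 16].

Both $\psi_x$ and $u$ solve $\Delta w=\gamma'(\psi)w$. We use unique continuation [17]: a nonzero solution of this equation vanishes only to finite order at interior points, and cannot have zero Cauchy data on a line segment. On the bed, $\psi_{xx}=0$, so $u_y=\gamma(0)$.

Now let the wave be monotone. Then $0<X<\ell$ on $(0,s_*)$, since otherwise symmetry would give $S$ a double point. Consequently $X'(0)=X'(s_*)=1$. The half-cell $D=\Omega\cap\{0<x<\ell\}$ has the form
$$D=\{0<y<Y_c,\ 0<x<r(y)\},$$
where $r=\ell$ on $[0,Y_t]$ and $r(Y(s))=X(s)$ for $0\le s\le s_*$. Let $\Sigma=S\cap\overline D$. On $\Sigma$ we have $u=qX'$ and $\psi_x=-qY'$.

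Under (H), choose $0<\mu<\pi/(2Y_c)$ with $\gamma'(\psi)+\mu^2>0$, and put $\rho(y)=\cos\mu y>0$. If $\Delta w=\gamma'(\psi)w$, then $\tilde w=w/\rho$ solves
$$
\Delta\tilde w+2(\rho'/\rho)\tilde w_y=(\gamma'(\psi)+\mu^2)\tilde w. \tag{5}
$$
This equation obeys the maximum principle. On the bed, $\tilde w_y=w_y$.

The following sign properties are standard; compare [8, 10, 12].

**Lemma 5.** *For a monotone wave satisfying (H), $\psi_x>0$ in $D$. Moreover, $\psi_{xx}>0$ on the crest line, $\psi_{xx}<0$ on the trough line, and $u_x(x,0)>0$ for $0<x<\ell$.*

*Proof.* The function $\psi_x$ is nonnegative and not identically zero on $\Sigma$, and vanishes on the rest of $\partial D$. Apply the strong maximum principle and Hopf's lemma to (5). ∎

Thus $u_0<u_1$, and the stagnation points in $\overline D$ are exactly the zeros of $u$ on the crest line, the trough line and the bed.

## 4. Counting stagnation points

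We count nodal domains of $u$. Using the nodal set of a directional derivative to control critical points is a classical idea; see [18].

**Proposition 6.** *Let a monotone wave satisfy (H) and $\gamma(0)>0$. Let $e\in\{0,1,2\}$ be the number of negative values among $u_0,u_1$. The stagnation points on the crest and trough lines have total multiplicity at most $2N+e$.*

*Proof.* **Step 1.** *Every component of $\{u>0\}$ in $\overline D$ meets $\Sigma$. Every component of $\{u<0\}$ in $\overline D$ meets $\Sigma$ or contains $(0,0)$.*

On any such component, $|u|/\rho$ attains a positive maximum. Since $u$ is even about $x=0$ and $x=\ell$, this is a local maximum relative to $\overline\Omega$. By (5), it lies on $\Sigma$ or on the bed. If it lies on the bed, then $(u/\rho)_y=\gamma(0)>0$ forces $u<0$ there. By Lemma 5, $u$ then remains negative along the bed all the way to $(0,0)$.

**Step 2.** Consider a stagnation point on the crest or trough line. The leading Taylor term of $u$ there is a homogeneous harmonic polynomial, even about that line. In polar coordinates $(\varrho,\phi)$, with $\phi$ measured from the vertical, it equals $C\varrho^j\cos j\phi$ with $C\ne0$. So $j$ is the multiplicity.

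Apply the implicit function theorem to $\varrho^{-j}u$. In a small half-disc in $\overline D$, the zero set of $u$ consists of $j$ arcs from the stagnation point to the semicircle. They divide the half-disc into $j+1$ sectors of alternating sign, each of which retracts onto one arc of the semicircle.

Take finitely many stagnation points, of total multiplicity $M$, and remove small disjoint half-discs about them from $\overline D$, keeping the semicircles. The result is a closed topological disc $D'$. Any path avoiding $\{u=0\}$ can be pushed out of the half-discs by the retractions. Hence Step 1 remains true in $D'$.

In particular, each component of $\{u<0\}$ in $D'$ contains either $(0,0)$ or one of the $N$ overhanging arcs. There are therefore at most $N$ such components if $e=0$, and at most $N+1$ if $e\ge1$.

**Step 3.** Follow $\partial D'$ from the crest down to the bed, along the bed, and up to the trough. The function $u$ starts and ends positive, and changes sign $M$ times on the semicircles. If $e=1$, there is a further sign change, because $u(0,0)<0$ while $u>0$ just above $(\ell,0)$.

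We can thus choose points $z_0,\dots,z_{2J}$ in order along this path, from crest to trough, with $(-1)^iu(z_i)>0$. Here $2J\ge M$, and $2J\ge M+1$ if $e=1$.

The $J$ negative points lie in distinct components of $\{u<0\}$ in $D'$. Indeed, suppose that $z_i$ and $z_{i'}$, with $i<i'$ odd, were joined by a path on which $u<0$. By Step 1, a path on which $u>0$ joins $z_{i+1}$ to $\Sigma$. The endpoints of the two paths interlace on $\partial D'$, so the paths meet, which is impossible.

Hence $J\le N$ if $e=0$, and $J\le N+1$ otherwise. In each of the three cases, $M\le2N+e$. ∎

### Proof of Theorem 1

Since $N=0$, we have $u\ge0$ on $S$.

Suppose first that $\gamma(0)\le0$. If $u\le0$ somewhere in $\Omega\cup B$, then $u/\rho$ attains a nonpositive global minimum in $\Omega\cup B$. The strong maximum principle excludes $\Omega$. Hopf's lemma excludes $B$, where $(u/\rho)_y\le0$. So $u>0$ in $\Omega\cup B$.

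Suppose next that $\gamma(0)>0$. The function $u$ is positive at the crest and trough. It therefore has a zero on the crest line if $u_0<0$, and on the trough line if $u_1<0$. By Proposition 6, these $e$ zeros are simple and there are no others on those lines. At each of them $\psi_{yy}=u_y>0$ and $\psi_{xy}=0$. By Lemma 5, the first is a nondegenerate centre and the second a nondegenerate saddle. Lemma 5 also gives the stated stagnation points on the bed.

It remains to describe the level sets. Put $a(y)=\psi(0,y)$ and $b(y)=\psi(r(y),y)$. For $0<y<Y_c$, the function $\psi(\cdot,y)$ increases strictly from $a(y)$ to $b(y)$. Above the bed, $\{\psi=k\}\cap\overline D$ is therefore a continuous graph $x=\xi_k(y)$ over
$$J_k=\{y\in(0,Y_c]:a(y)\le k\le b(y)\}.$$
Moreover, $\xi_k=0$ exactly where $a=k$, and $\xi_k=r$ exactly where $b=k$.

Both $a$ and $b$ start at $0$ and end at $m$, and $b=m$ on $[Y_t,Y_c]$. The function $a$ increases strictly in case I. In cases II and III it decreases strictly and then increases strictly. On $[0,Y_t]$, the function $b$ increases strictly in cases I and II, and in case III it decreases strictly and then increases strictly. Put $k_*=\min b$.

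- If $\min a<k<k_*$, then $J_k$ is one interval, with $a=k$ at both ends. Reflection in $x=0$ gives a closed streamline around the centre.
- If $k>k_*$, then $J_k$ has one interval above the minimum point of $b$ when $k\le m$, one below it when $k<0$, and nothing else. Each gives an arc from $x=0$ to $x=\ell$ without stagnation points. Reflection gives a running streamline.
- If $k=k_*$ in case III, the graph begins and ends on the crest line and meets $x=\ell$ only at the saddle. This gives the two separatrices.
- If $k=k_*=0$ in case II, then $J_0=(0,y_*]$ with $a(y_*)=0$. The function $\psi/y$ extends continuously to the bed with value $u$. So, as $y\to0$, $\xi_0(y)$ tends to the unique zero $x_0\in(0,\ell]$ of $u(\cdot,0)$.

Apart from the centre, these level sets exhaust $\overline D\setminus B$. ∎

## 5. Proof of Theorem 2

**(a)** We use a maximum principle for the pressure, in the spirit of [19]. Let $P=p-gy$, which is constant on $S$. Bernoulli's condition gives $qq_s=-g\sin\theta$ on $S$. Together with (3), this yields
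$$
P_n=-q^2\theta_s-g\cos\theta,\qquad qu_s=P_n\sin\theta,\qquad qu_n=\gamma u-g-P_n\cos\theta\quad\text{on }S. \tag{6}
$$

Suppose $\gamma\le0$. Since $N\ge1$, the harmonic function $u$ has a negative minimum. By Hopf's lemma this is not attained on the bed, so it is attained at some $z\in S$, where $u_s=0$ and $u_n<0$. The point $z$ is neither a crest nor a trough, so $\sin\theta\neq0$ there. By (6), $P_n(z)=0$ and $\gamma u(z)<g$. Since $\gamma\le0$ and $z$ minimizes $u$, we get $\gamma u<g$ everywhere.

By (4), $q^2\Delta p=2(\gamma\nabla\psi-\nabla p)\cdot\nabla p$. This also holds at stagnation points, where both sides vanish. Substituting $\nabla p=\nabla P+(0,g)$ gives
$$q^2\Delta P+\mathbf b\cdot\nabla P=2g(\gamma u-g)<0$$
for a bounded vector field $\mathbf b$. So $P$ has no interior minimum. It has none on the bed either, where $P_y=-g$. Its minimum is therefore attained exactly on $S$. Since $q>0$ near $S$, Hopf's lemma gives $P_n(z)<0$, a contradiction.

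**(b)** On the trough line, $u_y=\gamma-\psi_{xx}>0$ by Lemma 5. This proves the assertion about that line. Subtracting its contribution in Proposition 6 gives the bounds for the crest line.

A centre must lie on the crest line, where $\psi_{xx}>0$. So $u$ changes from negative to positive there as $y$ increases. Among at most $2N+1$ sign changes, at most $N+1$ are of this kind.

**(c)** Since $\Delta\psi$ is constant,
$$W=\psi_{xy}+i(\psi_{xx}-\gamma/2)$$
is holomorphic in $x+iy$. On $\Sigma$,
$$\operatorname{Re}(We^{2i\theta})=D^2\psi(\tau,\nu)=q_s=-gY'/q\ge0 .$$

On $S$ choose the branch $|\theta|<\pi$, which is smooth, periodic and odd. Let $\Theta$ be the periodic harmonic function equal to $\theta$ on $S$ and to $0$ on $B$. By symmetry, $\Theta$ vanishes on the crest and trough lines. Let $E$ be a nonvanishing holomorphic function in $\Omega$ with argument $2\Theta$. It is smooth up to the boundary.

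The harmonic function $\operatorname{Re}(WE)$ is nonnegative on $\Sigma$ and vanishes on the crest and trough lines. On the bed between them it equals $|E|u_x>0$. It is therefore positive in $D$. On the crest line, Hopf's lemma and the Cauchy–Riemann equations give
$$\partial_y\big(|E|(\psi_{xx}-\gamma/2)\big)=\partial_x\operatorname{Re}(WE)>0 .$$

At the crest, $\psi_{xx}=q\varkappa\le\gamma/2$. Hence $\psi_{xx}<\gamma/2$, and so $u_y>\gamma/2$, on the whole crest line. Thus $u_y>0$ on both vertical lines. The identification of the stagnation points and level sets in the proof of Theorem 1 now applies unchanged. ∎

## 6. Proof of Theorem 3

**Lemma 7.** *A particle that is not on a running streamline has $d=c$. On a running streamline with translation $(\sigma L,0)$, $\sigma=\pm1$, we have $d=c+\sigma L/T$ and*
$$
Ld=\iint_A\gamma(\psi)\,dx\,dy-\sigma V,\qquad V=\int_0^T\big|\mathbf u-(\sigma L/T,0)\big|^2dt>0, \tag{7}
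$$
*where $A$ is the region between the streamline and the bed.*

*Proof.* Work on the compact cylinder $\overline\Omega/L\mathbb Z$. Suppose that the forward limit set of a trajectory contains a point where $q>0$. Near that point, the corresponding level set of $\psi$ is a single orbit arc. The trajectory returns to this arc at arbitrarily large times, so it is periodic. A simple closed curve on the cylinder has winding number $0$ or $\pm1$, so the streamline is closed or running. For every other trajectory, $q\to0$ and hence $x(t)/t\to0$.

For a running streamline, Green's theorem gives
$$\sigma\int_0^Tq^2dt=-cL+\iint_A\gamma .$$
Also $\int_0^Tq^2dt=L^2/T+V$. These two equations give the identity in (7).

If $V=0$, the streamline is a horizontal line on which $\psi_x=\psi_{xy}=0$. Unique continuation then gives $\psi_x\equiv0$, which is excluded. ∎

**(a)** If the streamline is not running, then $d/c=1$. If it is running and $\sigma c>0$, then $d/c>1$. If $\sigma c<0$, then (7) gives $Ld/c=\iint_A\gamma/c+V/|c|>0$.

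**(b)** On the cylinder, $R$ is a compact annulus. The function $\psi$ has no critical points in $R$ and is constant on each boundary curve. Its level sets therefore foliate $R$ by running streamlines with $\sigma=1$. Since $c<0$,
$$
\frac dc=1-\frac{L}{|c|\,T(k)},\qquad T(k)=\int_{\Gamma_k}\frac{ds}q. \tag{8}
$$

Choose the continuous branch of $\theta$ in $R$ that vanishes on the bed. It is periodic, since $\theta(x+L,y)-\theta(x,y)$ is continuous, takes values in $2\pi\mathbb Z$, and vanishes on the bed.

For smooth periodic $f$, the divergence theorem for $f\nu$ and Stokes' theorem for $f\,d\theta$, together with the coarea formula, give
$$
\frac{d}{dk}\int_{\Gamma_k}f\,ds=\int_{\Gamma_k}(f_n-f\theta_s)\frac{ds}q,\qquad
\frac{d}{dk}\int_{\Gamma_k}f\theta_s\,ds=\int_{\Gamma_k}(f_n\theta_s-f_s\theta_n)\frac{ds}q. \tag{9}
$$
The first formula with $f=1/q$, and (3), give
$$
T'(k)=-\gamma(k)\int_{\Gamma_k}q^{-3}ds-2\int_{\Gamma_k}q^{-2}\theta_s\,ds. \tag{10}
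$$

Now take $f=G(p)$ in the second formula, with $G$ any smooth function. By (3), $f_n\theta_s-f_s\theta_n=-G'(p)q^2|\nabla\theta|^2$. Put $R_k=R\cap\{\psi\le k\}$. Integrating from the bed, where $\theta_s=0$, we obtain
$$
-\int_{\Gamma_k}G(p)\,\theta_s\,ds=\iint_{R_k}G'(p)\,q^2|\nabla\theta|^2dx\,dy. \tag{11}
$$

Fix $k>0$ and let $p_*=\max_{\Gamma_k}p<\Phi(k)$. First choose $G=0$ on $(-\infty,p_*]$, with $G'>0$ on $(p_*,\infty)$. By (11) and (3), $\nabla\theta$ and $\nabla p$ vanish wherever $p>p_*$ in $R_k$. So $G(p)$ is constant in $R_k$, and the constant is zero. Thus $p\le p_*$ in $R_k$.

We may therefore choose $G(p)=1/(\Phi(k)-p)$ in (11). On $\Gamma_k$ this equals $2q^{-2}$, so (10) becomes (2).

If the last term of (2) vanished, then $\theta\equiv0$ in $R_k$, and unique continuation would give $\psi_x\equiv0$. So that term is positive. Finally, $c\gamma\ge0$ means $\gamma\le0$ in the present orientation. Then $T'(k)>0$ for $k>0$, and (8) completes the proof. ∎

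## 7. Proof of Theorem 4

There are no critical points and $\nabla\psi$ points outward on $S$. So $\psi$ is minimal on the bed, $u>0$ there, and Section 6 applies with $R=\overline\Omega$. Put $\theta_*=7\pi/24$.

**The angle bound.** By hypothesis, $|\theta-2\pi j|\le\theta_*$ on $S$ for some integer $j$. Suppose $j\ne0$. By (4), $\theta$ then attains an extremum along the entire bed. Hopf's lemma gives $p_s=q^2\theta_n\ne0$ everywhere on the bed, contradicting periodicity. Thus $j=0$, and the maximum principle gives $|\theta|\le\theta_*$ in $\overline\Omega$.

**Convexity.** By (9) and (3),
$$
\frac d{dk}\int_{\Gamma_k} q^{-3}ds=-\int_{\Gamma_k} q^{-5}(3\gamma+4q\theta_s)\,ds,
$$
$$
\frac d{dk}\int_{\Gamma_k} q^{-2}\theta_s\,ds=-2\int_{\Gamma_k} q^{-5}(\gamma q\theta_s+q^2\theta_s^2+q_s^2)\,ds .
$$
Differentiating (10) therefore gives
$$
T''=-\gamma'(k)\int_{\Gamma_k} q^{-3}ds+\int_{\Gamma_k} q^{-5}\big(4q_s^2+4q^2\theta_s^2+8\gamma q\theta_s+3\gamma^2\big)\,ds. \tag{12}
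$$
The first term is nonnegative. We write the second integrand as an exact derivative plus two squares.

The substitution $t=\sqrt3\sin\phi$ shows that
$$
\int_0^{\sqrt3}\frac{dt}{8-4\sqrt{3-t^2}}
=\frac14\int_0^{\pi/2}\Big(\frac{2}{2-\sqrt3\cos\phi}-1\Big)d\phi
=\frac14\Big(\frac{5\pi}3-\frac\pi2\Big)=\theta_* .
$$
Hence there is an odd $C^1$ function $F:[-\theta_*,\theta_*]\to[-\sqrt3,\sqrt3]$ with $F'=8-4\sqrt{3-F^2}$. Writing $F=F(\theta)$, direct expansion shows that the second integrand in (12) equals
$$
\gamma\,(q^{-4}F)_s+q^{-5}\Big[(2q_s+\gamma F)^2+\big(2q\theta_s+\gamma\sqrt{3-F^2}\big)^2\Big].
$$
The derivative integrates to zero, since $\gamma$ is constant on $\Gamma_k$.

If both squares vanished identically, $\theta$ would be monotone and periodic along $\Gamma_k$, hence constant. The constant is $0$ because $\Gamma_k$ is running. Then $F=0$ and $q_s=0$, contradicting $V>0$ in (7). So $T''>0$.

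**The count.** By (8), the particle paths on $\Gamma_k$ are closed exactly when $T(k)=L/|c|$. By strict convexity this equation has at most two solutions. Applying (7) to the bed gives $T(0)>L/|c|$. So there is exactly one solution if $T(m)<L/|c|$, that is, if the surface particles drift backward.

**Examples.** Take $L=2\pi$, mean depth $h=2$, and constant $\gamma$. For a small, even, periodic, mean-zero $\zeta\in C^{2,\alpha}$, solve $\Delta\psi=\gamma$ with $\psi=0$ on the bed and $\psi=h+\gamma h^2/2$ on $y=h+\zeta(x)$. Let $\mathcal F(\zeta,g,\gamma)\in C^{1,\alpha}$ be the mean-free part of $q^2+2g\zeta$ on the surface.

The map $\mathcal F$ is smooth and $\mathcal F(0,g,\gamma)=0$. At $\zeta=0$, $\gamma=0$, its $\zeta$-derivative is the Fredholm operator of index zero
$$\cos nx\mapsto2(g-n\coth nh)\cos nx .$$
For $g=\coth h$, its kernel and a complement of its range are spanned by $\cos x$. As in the Crandall–Rabinowitz argument (compare [2, 3]), the implicit function theorem solves
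$$\varepsilon^{-1}\mathcal F\big(\varepsilon(\cos x+w),g,\gamma\big)=0,\qquad w\perp\cos x,$$
for $(w,g)$ near $(0,\coth h)$, with $w=O(|\varepsilon|+|\gamma|)$. These solutions of (1) have no stagnation points and are smooth by free-boundary regularity [3]. Multiplying $\psi$ by a constant adjusts $g$ to any prescribed positive value and leaves $d/c$ unchanged.

Fix $\lambda>0$ and set $\gamma=\lambda\varepsilon^2/(2\sinh^2h)$. Schauder estimates give
$$\psi=y-\varepsilon\,\frac{\sinh y}{\sinh h}\cos x+O(\varepsilon^2)\quad\text{in }C^2(\overline\Omega).$$
Thus $c=-1+O(\varepsilon^2)$. On $\Gamma_k$ we have $y=k+O(\varepsilon)$ and $L/T=1+O(\varepsilon^2)$, so
$$V=\pi\varepsilon^2\,\frac{\cosh 2k}{\sinh^2h}+O(\varepsilon^3).$$
By (7), uniformly for $0\le k\le m=2+2\gamma$,
$$
\frac dc=\frac{\varepsilon^2}{2\sinh^2h}\big(\cosh2k-\lambda k\big)+O(\varepsilon^3).
$$
For small $\varepsilon>0$, the count just proved applies and gives the following.

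- For $\lambda=1$, the drift is forward everywhere, so no path is closed.
- For $\lambda=20$, the surface drift is backward, so exactly one streamline carries closed paths.
- For $\lambda=4$, the signs of $d/c$ at $k=0,\tfrac12,2$ are $+,-,+$, so exactly two streamlines carry closed paths. ∎
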